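\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\cb}{\overline{c}}
\newcommand{\zb}{\overline{z}}
\newcommand{\vb}{\overline{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\qed}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{Optimal ratcheting of dividends in diffusion risk models with an arbitrary ceiling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We maximize expected discounted dividends until ruin when the dividend rate is not allowed to go down. For a class of diffusions with state-dependent drift and volatility, and for every ceiling on the rate, we show that it is optimal either to pay the maximal rate at once or to follow a smooth, strictly increasing curve that solves an ordinary differential equation. For Brownian motion with drift $\mu$ this proves the conjecture of Albrecher, Azcue and Muler \cite{AAM22} in full; Guan and Xu \cite{GX} had obtained a smooth increasing curve for ceilings up to $\mu$. In the Brownian model we prove three further results. The value function is strictly concave for all ceilings up to $\mu$, which answers a question left open in \cite{GX}, and concavity is lost beyond a finite critical ceiling. Without a ceiling, and with discount rate $q$, an optimal strategy exists exactly when the surplus is below $2\mu/q$. Finally, the loss from using only $n$ well-chosen dividend rates is of exact order $n^{-2}$.
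\end{abstract}

\section{Introduction}

A company that distributes its surplus has to weigh early payments against early ruin. De Finetti \cite{deF} turned this conflict into the problem of maximizing expected discounted dividends, and for diffusion models the solution is classical, see Shreve et al.\ \cite{SLG} and Asmussen and Taksar \cite{AT}. The optimal policies found there keep switching the payments on and off. A \textit{ratcheting} constraint excludes this by forbidding any reduction of the rate. It was studied for consumption by Dybvig \cite{Dyb}, and for dividends by Angoshtari et al.\ \cite{ABY}, by Albrecher et al.\ \cite{ABB} for a single increase, and by Albrecher, Azcue and Muler \cite{AAM20} for compound Poisson processes. Recent variants include capital injections \cite{GX26} and resets \cite{RS}.

The starting point of this paper is \cite{AAM22}, where the surplus is a Brownian motion with drift $\mu$ and the rate is bounded by a ceiling $\cb$. There, threshold strategies are shown to be optimal for finitely many rates, and curve strategies to be $\varepsilon$-optimal for an interval of rates. The authors derive a differential equation for the best curve. They conjecture that it has a global non-decreasing solution which gives the optimal value function, and they prove this for rates close to $\cb$.

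Guan and Xu \cite{GX} then showed by PDE methods that an optimal curve exists and is smooth and strictly increasing, under the standing assumption $\cb\le\mu$. They observed numerically that the value function is concave in the surplus, and left the proof open. Guan, Fan and Xu \cite{GFX} extended the method to the drawdown constraint of \cite{AAM23}, which contains ratcheting as a special case. They allow any finite ceiling, for which they obtain an optimal feedback strategy with a continuous switching boundary, and they also treat a model without ceiling. Monotonicity of the boundary is conjectured there, with a reference to \cite{GX} for ratcheting. Thus the existence of an optimal feedback strategy in the Brownian model is known, and we do not claim it. To our knowledge, the conjecture of \cite{AAM22} has remained open for $\cb>\mu$, and the optimal curve has not been determined for state-dependent coefficients.

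Our main result, Theorem \ref{main}, proves the conjecture for every ceiling. It does so for all diffusions with smooth Lipschitz coefficients such that $\frac12(\sigma^2)''-q\le\mu'<q$, where $q$ is the discount rate. The proof needs neither discretization nor viscosity solutions. It rests on a formula that writes the slope of the curve as a quotient of two positive quantities.

For the Brownian model the same formula gives more. Theorem \ref{concave} proves concavity for $\cb\le\mu$, and shows that $\mu$ cannot be replaced by any larger bound that is independent of the volatility. Theorem \ref{infinite} describes the case without ceiling. The level $2\mu/q$ appears in \cite{AAM22,AAM23} as a limit for large current rates; we show that for every current rate it is exactly the level from which no strategy beats immediate liquidation. Theorem \ref{rate} gives the exact rate in the convergence theorem of \cite{AAM22}.

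Several ingredients are borrowed. The ansatz for the value function and the functions $b_0,b_1$ below come from \cite{AAM22}. Working with the equation for $-\partial_cV$, and writing the strategy as a function of the running maximum, follows \cite{GX}. The condition on $\mu'$ from above and its use in a maximum principle for the marginal value go back to \cite{SLG}.

Section \ref{s2} sets up the model and Section \ref{s3} gives a verification result. The optimal strategies are constructed in Section \ref{s4}. Section \ref{s5} deals with concavity, Section \ref{s6} with finitely many rates, and Section \ref{s7} concludes. Two computations are postponed to an appendix.

\section{Model and basic results}\label{s2}

Let $B$ be a standard Brownian motion with its augmented filtration. If dividends are paid at rate $C_t$, the surplus follows
\[
dX_t=(\mu(X_t)-C_t)\,dt+\sigma(X_t)\,dB_t,\qquad X_0=x\ge0,
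\]
until the ruin time $\tau=\inf\{t:X_t\le0\}$. Given $S\subset[0,\infty)$ and $c\in S$, a strategy is admissible if it is adapted, right-continuous, non-decreasing and takes values in $S\cap[c,\infty)$. For $q>0$ put
\[
J(x;C)=\E\int_0^\tau e^{-qt}C_t\,dt,\qquad V^S(x,c)=\sup_C J(x;C).
\]
For a ceiling $\cb\in(0,\infty)$ we write $V$ or $V^{\cb}$ for $V^{[0,\cb]}$, and we write $V^\infty$ for $V^{[0,\infty)}$. The letters $k,K$ denote positive constants that may change from line to line.

We assume throughout that $\mu$ and $\sigma>0$ are infinitely differentiable and Lipschitz on $[0,\infty)$, and that, with $a=\sigma^2/2$,
\begin{equation}\label{H}
a''(x)-q\le\mu'(x)<q\qquad\text{for all }x\ge0.
\end{equation}
The \textit{Brownian model} is the case of constants $\mu,\sigma>0$. Another example is a surplus with risky investment income, where $\mu(x)=\mu_0+\mu_1x$, $\sigma^2(x)=\sigma_0^2+\sigma_1^2x^2$ and $\sigma_1^2-q\le\mu_1<q$.

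For $c\in\mathbb R$ define
\[
L_cf=af''+(\mu-c)f'-qf,\qquad \LL^cf=L_cf+c,
\]
so that
\begin{equation}\label{shift}
\LL^cf-\LL^df=(c-d)(1-f').
\end{equation}
Choose solutions of $\LL^cg_c=0$ and $L_c\psi_c=0$ with $g_c(0)=\psi_c(0)=0$ and $\psi_c'(0)>0$, whose initial slopes depend smoothly on $c$. Every solution of $\LL^cf=0$ with $f(0)=0$ is then of the form $g_c+A\psi_c$. Put
\[
I(x)=\int_0^x\frac{\mu(y)-c}{a(y)}\,dy,\qquad \phi_c(x)=\frac{a(0)}{a(x)}\,e^{I(x)}\psi_c(x).
\]

In the Brownian model let $\beta=\beta(c)>0$ and $-\alpha=-\alpha(c)<0$ be the roots of $a\theta^2+(\mu-c)\theta-q=0$; they are called $\theta_1$ and $\theta_2$ in \cite{AAM22}. There we always take
\begin{equation}\label{BM}
g_c(x)=\frac cq(1-e^{-\alpha x}),\qquad \psi_c(x)=e^{\beta x}-e^{-\alpha x},\qquad \phi_c(x)=e^{\alpha x}-e^{-\beta x},
\end{equation}
and $g_c$ is the value of paying the constant rate $c\ge0$.

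\begin{lemma}\label{green}
The functions $\psi_c,\psi_c',\phi_c,\phi_c'$ are positive on $(0,\infty)$. If $z>0$ and $f\in C^2[0,z]$ satisfies $f(0)=0$, then
\begin{equation}\label{G}
\int_0^z\phi_c\,L_cf\,dx=a(z)\phi_c(z)\psi_c(z)\Big(\frac f{\psi_c}\Big)'(z).
\end{equation}
\end{lemma}

\textit{Proof.} We have $L_cf=ae^{-I}(e^If')'-qf$. Hence $(e^I\psi_c')'=qe^I\psi_c/a$, so $\psi_c$ and $\psi_c'$ stay positive. It also follows that $\phi_cL_cf=a(0)\big(e^I(\psi_cf'-f\psi_c')\big)'$, which gives \eqref{G}. Finally, $(a\phi_c)'-(\mu-c)\phi_c=a(0)e^I\psi_c'$ has derivative $q\phi_c$. This means that
\[
a\phi_c''+(2a'-\mu+c)\phi_c'=(q+\mu'-a'')\phi_c\ge0.
\]
Since $\phi_c'(0)>0$, an integrating factor shows that $\phi_c'>0$.\qed

\begin{lemma}\label{maxp}
Let $\LL^cf=0$ and $r=1-f'$. Then $r''<0$ at every point where $r'=0$ and $r<1$.
\end{lemma}

\textit{Proof.} Differentiation gives $ar''+(a'+\mu-c)r'=-(q-\mu')(1-r)$.\qed

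Let $\vb$ be the value of paying the constant rate $\cb$.

\begin{lemma}\label{vbar}
We have $\vb=g_{\cb}+\overline A\psi_{\cb}$ for some $\overline A$, and $\vb'$ decreases strictly to $0$.
\end{lemma}

\textit{Proof.} We have $\vb(x)=(\cb/q)(1-\E_xe^{-q\tau})$, and $\E_xe^{-q\tau}$ is the decreasing solution of $L_{\cb}f=0$ with $f(0)=1$, see \cite[Ch.~II]{BS}. This gives the first claim. The function $\vb'\ge0$ is a non-trivial solution of a homogeneous linear equation of second order, so it is positive on $(0,\infty)$. By Lemma \ref{maxp}, all its critical points there are strict local minima. If $\vb''(x_0)\ge0$ for some $x_0>0$, then $\vb'$ would increase on $(x_0,\infty)$, which is impossible because $\vb$ is bounded. Boundedness also forces the limit of $\vb'$ to be $0$.\qed

\section{The Hamilton-Jacobi-Bellman equation}\label{s3}

The equation associated with $V$ is $\max\{\LL^cV,\partial_cV\}=0$. We only need classical solutions. As in \cite{AAM22}, we call $W(x,c)$ \textit{(2,1)-differentiable} if $W$, $\partial_xW$, $\partial_{xx}W$ and $\partial_cW$ are continuous.

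\begin{proposition}\label{verif}
Let $W\ge0$ be bounded and (2,1)-differentiable on $[0,\infty)\times[0,\cb]$, with $W(0,c)=0$, $\LL^cW\le0$ and $\partial_cW\le0$. Then every admissible strategy satisfies
\begin{equation}\label{ver}
W(x,c)\ge J(x;C)+\E\int_0^\tau e^{-qt}\big(-\LL^{C_t}W\big)(X_t,C_t)\,dt.
\end{equation}
If $C$ is continuous, $W(x,C_0)=W(x,c)$, and both $\LL^{C_t}W(X_t,C_t)\,dt$ and $\partial_cW(X_t,C_t)\,dC_t$ vanish on $[0,\tau)$, then $J(x;C)=W(x,c)=V(x,c)$.
\end{proposition}

\textit{Proof.} Apply It\^o's formula to $e^{-qt}W(X_t,C_t)$ with $C_{0^-}=c$, stopped at $\tau$ and at a localizing sequence. The terms coming from the continuous part and the jumps of $C$ are non-positive, and they vanish in the second case. Take expectations and remove the localization, using bounded convergence for the terminal term and monotone convergence for the integrals.\qed

If $\vb'(0)\le1$, then $\LL^c\vb=(c-\cb)(1-\vb')\le0$ for $c\le\cb$. In this case $V=\vb$, and it is optimal to pay $\cb$ at once. Unless stated otherwise, we assume from now on that $\vb'(0)>1$. In the Brownian model this means
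\[
\cb>c_*:=\frac{q\sigma^2}{2\mu},
\]
and the complementary case is in \cite{AAM22}.

\section{The optimal strategies}\label{s4}

\subsection{The equation of the optimal curve}

Below the curve we look for a value function of the form $g_c+A(c)\psi_c$. Define
\[
b_0(x,c)=-\frac{\partial_cg_c(x)}{\psi_c(x)},\qquad b_1(x,c)=-\frac{\partial_c\psi_c(x)}{\psi_c(x)}.
\]
Both extend continuously to $x=0$. For $c,A\in\mathbb R$ put
\[
r(x;c,A)=1-g_c'(x)-A\psi_c'(x),\qquad F(x;c,A)=b_0(x,c)+Ab_1(x,c),
\]
\[
G(x;c,A)=\int_0^xr(y;c,A)\phi_c(y)\,dy.
\]
Differentiating the equations for $g_c$ and $\psi_c$ in $c$ gives $L_c(\psi_cF)=r$. By \eqref{G},
\begin{equation}\label{FG}
a\phi_c\psi_c\,\partial_xF=G,\qquad a\phi_c\psi_c\,\partial_xb_1=\partial_AG=-\int_0^x\psi_c'\phi_c\,dy<0\quad(x>0).
\end{equation}

\begin{definition}
\normalfont A triple $(z,c,A)$ is \textit{critical} if $z>0$, $G(z;c,A)=0$ and $r(z;c,A)\ge0$. It is \textit{regular} if in addition $r(z;c,A)>0$. A \textit{curve solution} on an interval is a pair of continuous functions $(\zeta,A)$ such that every triple $(\zeta(c),c,A(c))$ is regular and
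\begin{equation}\label{ode}
A'(c)=F(\zeta(c);c,A(c)).
\end{equation}
\end{definition}

At a regular triple we have $\partial_xG>0$, so the equation $G=0$ locally defines $z$ as a smooth function of $(c,A)$. Then \eqref{ode} is a smooth scalar differential equation. Hence exactly one local curve solution passes through each regular triple. It is infinitely differentiable, and it is real-analytic in the Brownian model.

With any triple $(z,c,A)$ with $z>0$ we associate
\[
u(x)=\psi_c(x)\big(F(x;c,A)-F(z;c,A)\big),\qquad N=\frac2{\phi_c(z)}\int_0^zu\,\phi_c'\,dx,
\]
\[
R=r(z;c,A),\qquad m=\partial_xr(z;c,A).
\]
The numbers $N,R,m$ depend continuously on the triple.

\begin{lemma}\label{sign}
For a critical triple we have $r(0)<0$, $G<0$ and $u>0$ on $(0,z)$, and $N>0$. If $R=0$, then $m<0$.
\end{lemma}

\textit{Proof.} By Lemma \ref{maxp}, $r$ has no interior local minimum with a value $\le0$. Since $r(z)\ge0$, it follows that $r>0$ on $(x,z)$ whenever $x<z$ and $r(x)\ge0$. As $G(z)=0$, this forces $r(0)<0$, and there is $y\in(0,z)$ with $r<0$ on $[0,y)$ and $r>0$ on $(y,z)$. So $G$ first decreases and then increases back to $0$, and $G<0$ on $(0,z)$. By \eqref{FG}, $F$ decreases strictly on $(0,z]$. Hence $u>0$ on $(0,z)$, and $N>0$ because $\phi_c'>0$.

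If $R=0$, then $m\le0$. Equality would give $r''(z)<0$ by Lemma \ref{maxp}, and so $r<0$ just to the left of $z$, which is false.\qed

Along a curve solution we write $u(x,c)$, $r(x,c)$, $N(c)$, $R(c)$, $m(c)$, and we put
\[
H(x,c)=g_c(x)+A(c)\psi_c(x).
\]
The next identity is the key to the paper.

\begin{lemma}\label{slope}
Along a curve solution we have $\partial_cH=-u$, $u(\zeta(c),c)=\partial_xu(\zeta(c),c)=0$, and
\begin{equation}\label{key}
\zeta'=\frac NR>0,\qquad R'=m\,\zeta'.
\end{equation}
\end{lemma}

\textit{Proof.} By \eqref{ode}, $\partial_cH=\psi_c\,(A'-F)=-u$. Clearly $u(0,c)=u(\zeta(c),c)=0$, and $\partial_xu(\zeta(c),c)=0$ by \eqref{FG}. Since $r=1-\partial_xH$, we have $\partial_cr=\partial_xu$. This vanishes on the curve, which gives $R'=m\zeta'$.

Differentiating $\LL^cH=0$ once and twice in $c$ yields
\[
L_cu=r,\qquad L_c(\partial_cu)=2\,\partial_xu.
\]
The first equation shows that $a\,\partial_{xx}u=R$ on the curve. Differentiating the boundary conditions for $u$ in $c$, we find that $\partial_cu$ vanishes at $x=0$ and at $x=\zeta$, and that $a\,\partial_{xc}u=-R\zeta'$ at $x=\zeta$. Now apply \eqref{G} to $f=\partial_cu$:
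\[
-\phi_c(\zeta)R\,\zeta'=2\int_0^\zeta\phi_c\,\partial_xu\,dx=-2\int_0^\zeta u\,\phi_c'\,dx=-\phi_c(\zeta)N.
\]
Positivity follows from Lemma \ref{sign}.\qed

\begin{proposition}\label{global}
There is exactly one curve solution on $[0,\cb]$ with $A(\cb)=\overline A$.
\end{proposition}

\textit{Proof.} The function $r(\cdot\,;\cb,\overline A)=1-\vb'$ increases from a negative value to $1$, and $\phi_{\cb}$ is increasing. So $G(\cdot\,;\cb,\overline A)$ has exactly one positive zero $\zb$, and $(\zb,\cb,\overline A)$ is regular. This gives local existence, and uniqueness.

Let $(c_0,\cb]$ be the maximal interval of existence to the left, and suppose that $c_0\ge0$. By \eqref{key}, $\zeta(c)$ decreases to some $z_0\ge0$ as $c\downarrow c_0$. Equation \eqref{ode} is linear in $A$, with coefficients that are bounded because $0<\zeta\le\zb$. Hence $A(c)$ has a finite limit $A_0$.

Since $u\ge0$ on $[0,\zeta]$ and $u(0,c)=0$, we have $\partial_cr(0,c)=\partial_xu(0,c)\ge0$. Therefore
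\[
r(0;c_0,A_0)\le r(0,\cb)<0\le\lim_{c\downarrow c_0}R(c)=r(z_0;c_0,A_0).
\]
It follows that $z_0>0$, and the triple $(z_0,c_0,A_0)$ is critical. If it were not regular, Lemma \ref{sign} would give $m<0$ near $c_0$, and hence $R'<0$ there. A positive decreasing function cannot tend to $0$ at the left end of its interval. So the triple is regular and the solution extends beyond $c_0$, a contradiction.\qed

\subsection{Optimal strategies for a finite ceiling}

Let $(\zeta,A)$ be the solution of Proposition \ref{global}, and $\zb=\zeta(\cb)$. Define $\Gamma=\zeta^{-1}$ on $[\zeta(0),\zb]$, with $\Gamma=0$ to the left and $\Gamma=\cb$ to the right of this interval. By \eqref{key}, $\Gamma$ is Lipschitz.

\begin{theorem}\label{main}
Assume \eqref{H}, and let $\cb$ be any ceiling with $\vb'(0)>1$. The curve $\zeta$ is positive and infinitely differentiable on $[0,\cb]$, with $\zeta'>0$. The optimal value function is (2,1)-differentiable and equals
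\begin{equation}\label{V}
V(x,c)=H\big(x,c\vee\Gamma(x)\big).
\end{equation}
An optimal strategy is
\begin{equation}\label{C}
C_t=c\vee\Gamma(M_t),\qquad M_t=\max_{s\le t}X_s.
\end{equation}
\end{theorem}

\textit{Proof.} The statements about $\zeta$ are already proved. Let $W$ be the right-hand side of \eqref{V}. Since $\partial_cH$ and $\partial_{xc}H$ vanish on the curve,
\begin{equation}\label{der}
\partial_xW=(\partial_xH)(x,c\vee\Gamma(x)),\qquad \partial_{xx}W=(\partial_{xx}H)(x,c\vee\Gamma(x)),
\end{equation}
and $\partial_cW=-u(x,c)1_{\{x<\zeta(c)\}}\le0$. These functions are continuous. Moreover $W(0,c)=0$, $W\ge W(\cdot,\cb)=\vb\ge0$, and $W=\vb$ for $x\ge\zb$, so $W$ is bounded.

If $\Gamma(x)\le c$, then $\LL^cW=0$. If $\Gamma(x)>c$, then \eqref{shift} and \eqref{der} give
\begin{equation}\label{LW}
\LL^cW(x,c)=-(\Gamma(x)-c)\,r(x,\Gamma(x))<0.
\end{equation}
Indeed, $r(x,\Gamma(x))=R(\Gamma(x))>0$ for $x\le\zb$, and $r(x,\cb)\ge R(\cb)$ for $x\ge\zb$ by Lemma \ref{vbar}.

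Under \eqref{C}, the coefficients of the equation for $X$ are Lipschitz functionals of the path, so there is a unique strong solution \cite[Ch.~V]{Pro}. The process $C$ is continuous, $W(x,C_0)=W(x,c)$, and $\Gamma(X_t)\le C_t$. Also, $C$ increases only when $X_t=M_t=\zeta(C_t)$, where $\partial_cW=0$. Proposition \ref{verif} completes the proof.\qed

\begin{remark}
\normalfont In the Brownian model $\overline A=0$, and $b_0,b_1$ are the functions of \cite{AAM22}. By \eqref{FG}, $G=0$ is equivalent to $A=-\partial_xb_0/\partial_xb_1$. Differentiating this relation and using \eqref{ode} gives
\[
\zeta'=\frac{-b_0(\partial_xb_1)^2+b_1\,\partial_xb_0\,\partial_xb_1-\partial_{xc}b_0\,\partial_xb_1+\partial_{xc}b_1\,\partial_xb_0}{\partial_{xx}b_0\,\partial_xb_1-\partial_{xx}b_1\,\partial_xb_0}(\zeta,c),
\]
with $\partial_xb_0(\zeta(\cb),\cb)=0$. The denominator equals $\partial_xb_1\,\partial_{xx}F=\partial_xb_1\,R/(a\psi_c)$ and never vanishes. This is the equation of \cite{AAM22}, and \eqref{V} is the function called $W^\zeta$ there. So Theorem \ref{main} proves their conjecture for all parameters. It covers in particular their example with $\mu=4$ and $\cb=8$, where optimality was checked numerically.
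\end{remark}

\subsection{Optimal strategies without a ceiling}

\textit{In the rest of the paper we work in the Brownian model.} Put
\[
x^*=2\mu/q,
\]
and write $\zeta^{\cb}$, $A^{\cb}$, $\zb(\cb)$ when the ceiling matters. By \eqref{BM},
\begin{equation}\label{rBM}
r(x;c,A)=1-\Big(\frac cq+A\Big)\alpha e^{-\alpha x}-A\beta e^{\beta x},
\end{equation}
which is concave in $x$ when $c,A\ge0$.

The root $\beta$ increases in $c$. As $c\to\infty$ we have $\beta\sim c/a$ and $\alpha\sim q/c$. Also $c\alpha/q=1+\alpha(\mu-a\alpha)/q$, and $\phi_c\to1$ on $(0,\infty)$, boundedly on bounded sets. Hence, uniformly for bounded $x$,
\begin{equation}\label{asy}
\frac{r(x;c,0)}{\alpha}\to x-\frac\mu q,\qquad \frac{G(x;c,0)}{\alpha}\to\frac{x(x-x^*)}2\qquad(c\to\infty).
\end{equation}

\begin{lemma}\label{mono}
For fixed $c$, both $A^{\cb}(c)$ and $\zeta^{\cb}(c)$ are non-decreasing in $\cb$, and $0\le A^{\cb}(c)<1/\beta(c)$. The endpoint $\zb(\cb)$ increases strictly to $x^*$. In particular $\zeta^{\cb}<x^*$.
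\end{lemma}

\textit{Proof.} For small $x$ we have $V^{\cb}(x,c)=g_c(x)+A^{\cb}(c)\psi_c(x)$. This is at least $g_c(x)$ and is non-decreasing in $\cb$, so $A^{\cb}(c)$ is non-negative and non-decreasing. The upper bound follows from $R>0$ and \eqref{rBM}.

By Lemma \ref{sign}, $\zeta^{\cb}(c)$ is the first positive zero of $G(\cdot\,;c,A^{\cb}(c))$, and $G$ is negative before it. Since $G$ decreases in $A$, this zero is non-decreasing in $\cb$. For $\cb_1<\cb_2$ we get $\zb(\cb_1)\le\zeta^{\cb_2}(\cb_1)<\zb(\cb_2)$. The limit, which is already in \cite{AAM22}, follows from \eqref{asy}.\qed

\begin{proposition}\label{limit}
The limits $\zeta^\infty,A^\infty$ of $\zeta^{\cb},A^{\cb}$ as $\cb\to\infty$ form a curve solution on $[0,\infty)$, and $\zeta^\infty(c)$ increases strictly to $x^*$.
\end{proposition}

\textit{Proof.} Fix $b<\infty$. By Lemma \ref{mono}, for $c\in[0,b]$ and large $\cb$ the triples $(\zeta^{\cb}(c),c,A^{\cb}(c))$ lie in a fixed compact subset of $\{z>0\}$. So the limit triples are critical. The derivatives $A'=F$ and $(R^2)'=2mN$ are uniformly bounded. Hence $A^{\cb}$ and $R^{\cb}$ converge uniformly on $[0,b]$ to continuous limits, and by dominated convergence
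\begin{equation}\label{R2}
R^\infty(c)^2-R^\infty(c_0)^2=2\int_{c_0}^cm^\infty N^\infty\,ds,
\end{equation}
where the superscript refers to the limit triples.

Suppose that $R^\infty(c_0)=0$. Then $m^\infty(c_0)<0<N^\infty(c_0)$ by Lemma \ref{sign}. By concavity, $r(\cdot\,;c_0,A^\infty(c_0))$ is negative to the right of $\zeta^\infty(c_0)$. By continuity of $A^\infty$ and $R^\infty$, it vanishes at $\zeta^\infty(c_0^+)$. Thus the monotone function $\zeta^\infty$ is right-continuous at $c_0$, and $m^\infty N^\infty<0$ just to the right of $c_0$. Now \eqref{R2} gives $R^\infty(c)^2<0$ there, which is absurd.

So $R^\infty>0$, and the slopes $N/R$ are uniformly bounded on $[0,b]$. Hence $\zeta^\infty$ is continuous, and we can pass to the limit in the integrated form of \eqref{ode}. Finally, $\zeta^\infty$ is strictly increasing by \eqref{key}, and $\zb(c)\le\zeta^\infty(c)\le x^*$ for $c>c_*$.\qed

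The following estimate will ensure that the optimal rate does not explode.

\begin{lemma}\label{growth}
There is $k>0$ such that $\beta(c)\,(\zeta^\infty)'(c)\ge k/c$ for all large $c$.
\end{lemma}

We prove this in the appendix. In the next theorem, $H$ and $\Gamma:[0,x^*)\to[0,\infty)$ are built from $(\zeta^\infty,A^\infty)$ as before.

\begin{theorem}\label{infinite}
Let $c\ge0$.

(a) If $x\ge x^*$, then $V^\infty(x,c)=x$, and no admissible strategy attains this value.

(b) If $0<x<x^*$, then $V^\infty(x,c)=H(x,c\vee\Gamma(x))>x$. The strategy \eqref{C} is well defined for all times, keeps the surplus below $x^*$, and is optimal.
\end{theorem}

\textit{Proof.} Let $C$ be admissible and let $n>c\vee c_*$. The truncated strategy $C\wedge n$ is ruined no earlier than $C$, and it has the same surplus as long as $C_t\le n$. Apply \eqref{ver} to it with $W=V^n$, the value function for the ceiling $n$. For $y\ge x^*$ and fixed $d$, \eqref{LW} and \eqref{asy} give
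\[
-\LL^dV^n(y,d)=(n-d)\,r(y;n,0)\to qy-\mu\ge\mu.
\]
By monotone convergence and Fatou's lemma,
\begin{equation}\label{fatou}
\lim_{n\to\infty}V^n(x,c)\ge J(x;C)+\mu\,\E\int_0^\tau e^{-qt}1_{\{X_t\ge x^*\}}\,dt.
\end{equation}
In particular $V^\infty=\lim_nV^n$, as also noted in \cite{AAM23}.

For $x\ge x^*$ we have $V^n(x,c)=g_n(x)\to x$. Since $C$ is pathwise locally bounded, the law of the iterated logarithm shows that $X$ exceeds $x$ at arbitrarily small times. So the last term in \eqref{fatou} is positive, which proves (a).

Let $0<x<x^*$. The formula in (b) is the limit of \eqref{V}, because the inverses of the curves converge by Proposition \ref{limit}. By \eqref{asy}, $x-g_d(x)=\int_0^xr(y;d,0)\,dy<0$ for large $d$, so $V^\infty(x,c)>x$.

Ignoring ruin, \eqref{C} defines $X$ up to the hitting time $T_n$ of $\zeta^\infty(n)$, for every $n>c\vee\Gamma(x)$. Consider the following process of Az\'ema--Yor type \cite{AY}:
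\[
Y_t=\exp\Big(-qt+\beta(C_t)(X_t-M_t)+\int_x^{M_t}\beta(c\vee\Gamma(y))\,dy\Big).
\]
Its $dt$ terms cancel by the definition of $\beta$. Its $dM$ and $dC$ terms cancel because $M$ and $C$ increase only when $X=M$. So $Y$ is a bounded martingale up to $T_n$, and
\[
\E e^{-qT_n}\le\exp\Big(-\int_{c\vee\Gamma(x)}^n\beta(s)(\zeta^\infty)'(s)\,ds\Big)\to0
\]
by Lemma \ref{growth}. Thus $T_n\to\infty$ almost surely, and \eqref{C} is admissible.

On $[0,x^*)\times[0,\infty)$ the function $V^\infty$ is (2,1)-differentiable, and it is bounded by $x^*$ because it is non-decreasing in $x$. The It\^o argument in the proof of Theorem \ref{main}, localized by $T_n$, gives $J(x;C)=V^\infty(x,c)$.\qed

\section{Concavity of the optimal value function}\label{s5}

By \eqref{der}, $\partial_{xx}V(x,c)=-(\partial_xr)(x,c\vee\Gamma(x))$. In particular $\partial_{xx}V(\zeta(c),0)=-m(c)$. Each $r(\cdot,c)$ is concave, and $\partial_xr(\cdot,\cb)>0$. Therefore
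\begin{equation}\label{equiv}
V(\cdot,0)\text{ is concave}\iff m\ge0\text{ on }[0,\cb]\iff\text{every }V(\cdot,c)\text{ is concave}.
\end{equation}
Moreover, $\partial_{xx}V<0$ everywhere if $m>0$ on $[0,\cb]$.

\begin{lemma}\label{ineq}
If $0\le c\le\mu$ and $m(c)=0$, then $q(1-R(c))N(c)>R(c)^2$.
\end{lemma}

This computation is also carried out in the appendix.

\begin{theorem}\label{concave}
(a) If $0<\cb\le\mu$, then $\partial_{xx}V^{\cb}<0$ on $[0,\infty)\times[0,\cb]$.

(b) There is $c^\dagger\in[\mu,\infty)$ such that $V^{\cb}(\cdot,c)$ is concave for all $c\in[0,\cb]$ if and only if $\cb\le c^\dagger$.

(c) For fixed $\mu$ and $q$, we have $c^\dagger\to\mu$ as $\sigma\to0$.
\end{theorem}

\textit{Proof.} For $\cb\le c_*$ the function $V=g_{\cb}$ has a negative second derivative, so let $\cb>c_*$.

(a) We have $m(\cb)>0$. Suppose that $m$ has a zero, and let $c$ be the largest one, so that $m'(c)\ge0$. On the curve, $a\,\partial_{xc}r=a\,\partial_{xx}u=R$. Since $L_cr=-q$ and $m(c)=0$, we also have $a\,\partial_{xx}r=-q(1-R)$ at $(\zeta(c),c)$. By \eqref{key} and Lemma \ref{ineq},
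\[
a\,m'(c)=R-q(1-R)\frac NR<0,
\]
a contradiction.

(b) By \eqref{rBM}, $m(c)<0$ is equivalent to
\[
A(c)\big(\beta^2e^{(\alpha+\beta)\zeta(c)}-\alpha^2\big)>c\alpha^2/q.
\]
By Lemma \ref{mono}, this inequality persists when $\cb$ is increased. So the ceilings for which \eqref{equiv} holds form an interval containing $(0,\mu]$.

This interval is bounded. Otherwise $V^\infty(\cdot,0)$ would be concave and equal to $x$ on $[x^*,\infty)$, hence at most $x$ everywhere, contrary to Theorem \ref{infinite}(b). The interval contains its right endpoint, because truncating strategies gives $0\le V^{\cb_2}-V^{\cb_1}\le(\cb_2-\cb_1)/q$ for $\cb_1<\cb_2$.

(c) If the claim fails, there are $\cb>\mu$ and a sequence $\sigma\to0$ along which \eqref{equiv} holds. Fix $c\in(\mu,\cb)$. Then $\alpha\to q/(c-\mu)$ and $\beta\to\infty$. We have $\zeta(c)<x^*$, and $\zeta(c)$ stays away from $0$ because $R>0$ implies $e^{\alpha\zeta(c)}>c\alpha/q\to c/(c-\mu)>1$.

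From $m\ge0$ we get $A\beta^2e^{\beta\zeta}\le(c/q+A)\alpha^2$. As $A<1/\beta$, it follows that $A\psi_c'\to0$ uniformly on $[0,\zeta(c)]$. Passing to the limit in $G=0$ shows that $\alpha\zeta(c)$ tends to the positive root $t$ of
\[
\frac{e^t-1}t=\frac c{c-\mu}.
\]
Consequently
\[
\partial_xV(\zeta(c),0)=1-R(c)\to\frac c{c-\mu}\,e^{-t}=\frac{1-e^{-t}}t.
\]
Since $t$ decreases strictly in $c$, this limit increases strictly in $c$. But the left-hand side is non-increasing in $c$ by concavity, a contradiction.\qed

\section{The rate of convergence from the discrete to the continuous case}\label{s6}

Fix $\cb>c_*$ and an initial rate $c\in[0,\cb)$. Let $S=\{c=c_1<\dots<c_n=\cb\}$ have mesh size $\delta$. We use one result of \cite{AAM22} (Theorem 5.4 in the first arXiv version): there are finite thresholds $z_1,\dots,z_{n-1}$ such that it is optimal for $V^S$ to pass from $c_i$ to $c_{i+1}$ as soon as the surplus is at least $z_i$.

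Started from the rate $c$, such a strategy has the form $C_t=\gamma(M_t)$. Here $\gamma(y)$ is the first $c_i$ with $z_i>y$, or $\cb$ if there is none. We call any non-decreasing, right-continuous $\gamma:[0,\infty)\to S$ that is eventually equal to $\cb$ a \textit{step rule}, and we denote its value by $v_\gamma$.

Put $v=V(\cdot,c)$, $\Gamma_c=c\vee\Gamma$ and $\rho_d=\psi_d'/\psi_d>0$. For $y>0$ and $d\in[c,\cb]$ define
\[
D(y,d)=\rho_d(y)\big(v(y)-g_d(y)\big)-\big(v'(y)-g_d'(y)\big).
\]
The next formula is in the spirit of the identities for loss-carry-forward taxation \cite{AH}.

\begin{lemma}\label{loss}
For every step rule and every $x>0$,
\[
v(x)-v_\gamma(x)=\int_x^\infty\exp\Big(-\int_x^y\rho_{\gamma(t)}(t)\,dt\Big)D(y,\gamma(y))\,dy.
\]
\end{lemma}

\textit{Proof.} Let $\gamma=d$ on $[y_1,y_2)$. By the strong Markov property at the hitting time of $y_2$,
\[
v_\gamma(y)=g_d(y)+\big(v_\gamma(y_2)-g_d(y_2)\big)\frac{\psi_d(y)}{\psi_d(y_2)},\qquad y\in[y_1,y_2].
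\]
So $\Delta=v-v_\gamma$ is continuous and satisfies $\Delta'(y)=\rho_{\gamma(y)}(y)\Delta(y)-D(y,\gamma(y))$ between the jumps of $\gamma$. For large $y$ we have $v=v_\gamma=g_{\cb}$, so $\Delta=0$. Integrating gives the formula.\qed

\begin{lemma}\label{quad}
We have $D\ge0$ and $D(y,\Gamma_c(y))=0$. There is $k>0$ such that, for $y\in[\zeta(c),\zb]$ and $d\in[c,\cb]$,
\[
D(y,d)\ge k(d-\Gamma(y))^2.
\]
If in addition $d\le\Gamma(y)$, then $D(y,d)\le\sigma^{-2}(d-\Gamma(y))^2\max_{[0,\cb]}N$.
\end{lemma}

\textit{Proof.} Let first $d\le\Gamma_c(y)$. By \eqref{V} and \eqref{der}, $v$ and $V(\cdot,d)$ have the same value and the same derivative at $y$. Applying \eqref{G} to $V(\cdot,d)-g_d$, we obtain
\[
a\phi_d(y)D(y,d)=-\int_0^y\phi_d(x)\,\LL^dV(x,d)\,dx\ge0,
\]
with equality if $d=\Gamma_c(y)$. For $y\in[\zeta(c),\zb]$, insert \eqref{LW}, substitute $x=\zeta(s)$ and use $R\zeta'=N$. This gives
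\[
D(y,d)=\frac1a\int_d^{\Gamma(y)}\frac{\phi_d(\zeta(s))}{\phi_d(y)}\,(s-d)N(s)\,ds.
\]
The quotient lies between a positive constant and $1$, and $N$ is continuous and positive. Both bounds follow in this case.

Now let $d>s_0:=\Gamma_c(y)$. Then $y<\zeta(s)$ for $s\in(s_0,d]$, and
\[
v(y)=H(y,d)+\int_{s_0}^du(y,s)\,ds,\qquad v'(y)=\partial_xH(y,d)+\int_{s_0}^d\partial_xu(y,s)\,ds.
\]
By \eqref{FG}, $\partial_s\rho_s=-\partial_xb_1>0$. Since $H(\cdot,d)-g_d$ is a multiple of $\psi_d$ and $u(y,s)\ge0$,
\[
D(y,d)=\int_{s_0}^d\big(\rho_du-\partial_xu\big)(y,s)\,ds\ge\int_{s_0}^d\big(\rho_su-\partial_xu\big)(y,s)\,ds=\int_{s_0}^d\frac{-G(y;s,A(s))}{a\phi_s(y)}\,ds.
\]
This is non-negative by Lemma \ref{sign}. The quotient $-G(y;s,A(s))/(\zeta(s)-y)$ extends continuously to the compact set $\{c\le s\le\cb,\ \zeta(c)\le y\le\zeta(s)\}$, with value $R(s)\phi_s(\zeta(s))$ at $y=\zeta(s)$, and it is positive there. For $y\ge\zeta(c)$ the last integrand is therefore at least $k(\zeta(s)-y)$, which is at least $k(s-s_0)\min\zeta'$. This proves the lower bound.\qed

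\begin{theorem}\label{rate}
For all $x\ge0$,
\[
0\le V(x,c)-V^S(x,c)\le\frac{2\mu}{q\sigma^2}\Big(\max_{[0,\cb]}N\Big)\,\delta^2.
\]
For each $x\in(0,\zb)$ there is $k>0$, independent of $S$ and $n$, such that
\[
V(x,c)-V^S(x,c)\ge k\,n^{-2}.
\]
Hence equally spaced rates achieve the best possible order $n^{-2}$.
\end{theorem}

\textit{Proof.} For the upper bound, let $\gamma(y)$ be the largest element of $S$ not exceeding $\Gamma_c(y)$. Then $0\le\Gamma_c-\gamma\le\delta$, and $\gamma=\Gamma_c$ outside $[\zeta(c),\zb]$. Apply Lemmas \ref{loss} and \ref{quad} and use $\zb<2\mu/q$.

For the lower bound, take the optimal step rule. The exponential factor in Lemma \ref{loss} is bounded below on $[x,\zb]$, uniformly in $\gamma$. By Lemma \ref{quad} and the substitution $y=\zeta(s)$,
\[
V(x,c)-V^S(x,c)\ge k\int_{\Gamma_c(x)}^{\cb}\operatorname{dist}(s,S)^2\,ds.
\]
The range of integration has length $l>0$. The points within distance $l/(4n)$ of $S$ have measure at most $l/2$. So the integral is at least $l^3/(32n^2)$.\qed

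\section{Conclusion}\label{s7}

Under \eqref{H}, the ratcheting problem with any finite ceiling reduces to one ordinary differential equation, whose solution is global and gives a strictly increasing curve. In the Brownian model this settles the conjecture of \cite{AAM22} and the concavity question of \cite{GX}. It also identifies the liquidation level without a ceiling, and the cost of using finitely many rates.

The lower bound in \eqref{H} served only to make $\phi_c$ increasing, and we do not know how far it can be relaxed. The monotonicity question of \cite{GFX} for a proper drawdown constraint is not addressed here. In that problem the equation is nonlinear, and the analogue of $N$ contains an additional negative term.

\section{Appendix}

\textit{Proof of Lemma \ref{growth}.} We drop the superscript $\infty$ and take $c$ large. Then $\zeta(c)\in(3x^*/4,x^*)$, $1/\beta\le x^*/4$, and $\phi_c\le2$ on $[0,x^*]$. Since $A\ge0$, \eqref{asy} gives
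\[
R(c)\le r(\zeta(c);c,0)\le K\alpha,
\]
\[
-G(y;c,A(c))\ge-G(y;c,0)\ge k\alpha\qquad\text{for }y\in[x^*/4,3x^*/4].
\]
By \eqref{FG},
\[
u(x,c)=\int_x^{\zeta(c)}\frac{\psi_c(x)}{\psi_c(y)}\,\frac{-G(y;c,A(c))}{a\phi_c(y)}\,dy,
\]
and the integrand is non-negative. Let $x\in[x^*/4,x^*/2]$ and $y\in[x,x+1/\beta]$. Then $\beta x\ge1$, and so
\[
\frac{\psi_c(x)}{\psi_c(y)}\ge\frac{e^{\beta x}-1}{e^{\beta x+1}}\ge\frac{1-e^{-1}}e.
\]
Hence $u(x,c)\ge k\alpha/\beta$ on $[x^*/4,x^*/2]$. As $\phi_c'\ge\alpha$, we get $N\ge k\alpha^2/\beta$. Thus $\beta\zeta'=\beta N/R\ge k\alpha$, and $\alpha\sim q/c$.\qed

\textit{Proof of Lemma \ref{ineq}.} Put $z=\zeta(c)$ and $P=q(1-R)$, which is positive by \eqref{rBM}. Let
\[
\eta=\frac{\mu-c}{2a}\ge0,\qquad w=\eta^2+\frac qa,\qquad h(t)=\frac{\sinh(\sqrt w\,t)}{\sqrt w},\qquad p_1(t)=\frac{e^{\eta t}h(t)}a.
\]
Then $p_1$ is a positive multiple of $\phi_c$. It solves $ap_1''-(\mu-c)p_1'-qp_1=0$ with $p_1(0)=0$ and $ap_1'(0)=1$. Write $*$ for convolution on $[0,\infty)$, let $p_j$ be the $j$-th convolution power of $p_1$, and put $\tilde f(t)=f(z-t)$. If $f(z)=f'(z)=0$, variation of constants gives $\tilde f=p_1*\widetilde{L_cf}$.

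Because $m=0$, this applies to $f=r-R$, for which $L_cf=-P$. It also applies to $u$, for which $L_cu=r$. We obtain
\[
\tilde r=R-P\,(1*p_1),\qquad \tilde u=R\,(1*p_1)-P\,(1*p_2).
\]
The condition $u(0)=0$ and the definition of $N$ now read
\[
\nu:=\frac RP=\frac{(1*p_2)(z)}{(1*p_1)(z)},\qquad N=\frac{2(\tilde u*p_1')(z)}{p_1(z)}=\frac{2\big(Rp_2(z)-Pp_3(z)\big)}{p_1(z)}.
\]

The Laplace transform of $h$ is $1/(\lambda^2-w)$, so $h*h=\partial_wh$ and $2\,h*h*h=\partial_w^2h$. Define
\[
\ell(t)=\partial_w\log h(t)=\frac{\sqrt w\,t\coth(\sqrt w\,t)-1}{2w},
\]
an increasing function of $t$. Then $p_2/p_1=\ell/a$ and $2p_3/p_1=(\ell^2+\partial_w\ell)/a^2$. It follows that
\begin{equation}\label{sq}
\frac{a^2(PN-R^2)}{P^2}=-\partial_w\ell(z)-\big(\ell(z)-a\nu\big)^2,\qquad a\nu=\frac{\int_0^z\ell\,e^{\eta t}h\,dt}{\int_0^ze^{\eta t}h\,dt}.
\end{equation}
Both $\ell$ and $e^{\eta t}$ are non-decreasing; this is the only place where $c\le\mu$ is used. Chebyshev's integral inequality gives $\nu_0\le a\nu\le\ell(z)$, where
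\[
\nu_0=\frac{\int_0^z\ell\,h\,dt}{\int_0^zh\,dt}=\partial_w\log\frac{\cosh(\sqrt w\,z)-1}w.
\]
With $s=\sqrt w\,z$, direct differentiation yields
\[
\ell(z)-\nu_0=\frac1{2w}\Big(1-\frac s{\sinh s}\Big),\qquad -\partial_w\ell(z)=\frac1{4w^2}\Big(s\coth s+\frac{s^2}{\sinh^2s}-2\Big).
\]
Therefore the first expression in \eqref{sq} is at least
\[
-\partial_w\ell(z)-(\ell(z)-\nu_0)^2=\frac{s\cosh s+2s-3\sinh s}{4w^2\sinh s}.
\]
The numerator equals $\sum_{j\ge2}(2j-2)s^{2j+1}/(2j+1)!$ and is positive; this is the hyperbolic Cusa--Huygens inequality. Hence $PN>R^2$.\qed

\end{document}
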